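# A short proof of the Szegő-type asymptotics for Fredholm Pfaffians

Claude

*Autonomous unpublished manuscript*

**Abstract.** FitzGerald, Tribe and Zaboronski found the large gap asymptotics, including the constant term, of two classes of Fredholm Pfaffians built from a probability density. We derive their bulk and edge theorems together from one exact formula. It writes the Pfaffian as an explicit exponential times a correction involving only the overshoot kernel of a random walk. The asymptotics then follow from the renewal theorem. In the critical case a second moment suffices in place of a fourth.

## 1 Introduction

The aim of this paper is to give a short proof of the two main theorems of FitzGerald, Tribe and Zaboronski [11]. These describe $\log \operatorname{Pf}(\mathbf J-p\mathbf K)$ on a long interval, up to $o(1)$, for a class of translationally invariant (bulk) kernels and a class of edge kernels. They apply to coalescing and annihilating Brownian motions, to the real Ginibre ensemble and to real zeros of Gaussian power series.

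**Background.** The answer takes different forms for $p<\frac12$, $p=\frac12$ and $p>\frac12$. In [11] the square of the Pfaffian is written as a Fredholm determinant times a $2\times2$ or $3\times3$ determinant of resolvent terms, and each factor is analysed using random walks. At $p=\frac12$ the logarithms of the two factors contain terms $\pm\log L$ which cancel. Finding the remaining constant takes a local limit theorem with a rate, a Skorokhod embedding and theta function identities. The authors suggest that there should be a proof in which these logarithms never appear.

**Approach to the proofs.** We give such a proof, in three steps.

1. A matrix calculation shows that the Pfaffian is an affine combination of two Fredholm determinants. No resolvents are needed.
2. Counting crossings of random walk loops turns these determinants into explicit multiples of $\operatorname{Det}(I\pm Q)$, where $Q$ is an overshoot kernel. This gives
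$$\operatorname{Pf}=e^{-\alpha_1L+\alpha_2}\cdot\tfrac12\big[\operatorname{Det}(I+Q)+\operatorname{sgn}(1-2p)\operatorname{Det}(I-Q)\big].$$
3. For $p<\frac12$ the last factor tends to $1$ because $Q\to0$. For $p>\frac12$ it is asymptotic to $\operatorname{Tr}Q$. For $p=\frac12$ it tends to $1$ because $Q$ tends to a projection of rank one.

**Literature review.** Besides [11], the closest work uses Riemann–Hilbert problems. Baik and Bothner [1] treat the Gaussian edge kernel for $p<\frac12$. Bothner [5] and Bothner and Jaconelli [6] treat general Hankel and Wiener–Hopf kernels, with stronger error bounds. Their asymptotic theorems assume exponential decay or analyticity, and a symbol of modulus less than one. As far as we know, [11] contains the only proof covering all three regimes for general densities.

Several of our ingredients have precedents.

- The first step descends from Tracy and Widom [19] and Rains [17]. Its conclusion, Proposition 4, is known for particular kernels: see Ferrari and Spohn [10] and Forrester [12] for the Airy kernel, [1] for the Gaussian kernel, and Dornic and Conte [7] for the sech kernel. Related general identities are in [5, 6, 16].
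- The second step is a probabilistic form of the Geronimo–Case–Borodin–Okounkov identity [13, 4]. Wiener–Hopf and Toeplitz plus Hankel versions are in [2, 3], and [7] uses such an identity for the sech kernel.
- The use of random walks is due to Kac [14], and is the basis of [11].
- Expressing the mass of loops that meet two sets through hitting kernels is due to Dubédat [8] and Le Jan [15, §7.5].

What we add is the exact formula for both classes, and its use to pass through $p=\frac12$ by monotone approximation.

**Paper organisation.** Section 2 states the results and Section 3 proves them. No result of [11] is used.

## 2 Statement of results

### 2.1 Background

#### 2.1.1 Fredholm Pfaffians and determinants

For a bounded antisymmetric $2\times2$ matrix kernel $\mathbf K$, put
$$\operatorname{Pf}_{[a,b]}(\mathbf J-p\mathbf K)=\sum_{n\ge0}\frac{(-p)^n}{n!}\int_{[a,b]^n}\operatorname{pf}\big(\mathbf K(x_i,x_j)\big)_{i,j\le n}\,dx .\tag{1}$$
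On $[a,\infty)$ take the limit as $b\to\infty$. By Hadamard's inequality, (1) is entire in $p$ and is continuous under uniform convergence of kernels.

For a square integrable scalar kernel $R$ with integrable diagonal, write $\|R\|_2$ for its Hilbert–Schmidt norm, and put
$$\operatorname{Tr}R=\int R(x,x)\,dx,\qquad \operatorname{Det}(I+zR)=e^{z\operatorname{Tr}R}\operatorname{Det}_2(I+zR).$$
For bounded kernels on a finite measure space this is Fredholm's series. It is entire in $z$, and is continuous, locally uniformly in $z$, under convergence in $\|\cdot\|_2$ together with convergence of traces. Moreover
$$\operatorname{Det}(I-zR)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\operatorname{Tr}R^n\Big)\tag{2}$$
whenever the series converges absolutely, and $|\operatorname{Tr}R^n|\le\|R\|^{n-2}\|R\|_2^2\le\|R\|_2^n$ for $n\ge2$. See [18, Chapter 9].

#### 2.1.2 The two classes of kernels

Given an antisymmetric $C^2$ function $K$, with partial derivatives $D_1K$ and $D_2K$, let
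$$\mathbf K(x,y)=\begin{pmatrix}\operatorname{sgn}(y-x)+K(x,y)&-D_2K(x,y)\\-D_1K(x,y)&D_1D_2K(x,y)\end{pmatrix}.$$
Let $\rho$ be a bounded $C^1$ probability density with distribution function $F$.

**Bulk.** Here $\rho$ is even, and
$$K(x,y)=-2\int_0^{y-x}\rho(z)\,dz,\qquad \mathcal P(L)=\operatorname{Pf}_{[0,L]}(\mathbf J-p\mathbf K).$$
Put $r=\rho$ and $\gamma=1$.

**Edge.** Here $\rho\in H^1(\mathbb R)$, and
$$K(x,y)=\int_0^\infty\big(F(x+z)\rho(y+z)-F(y+z)\rho(x+z)\big)dz,\qquad \mathcal P(L)=\operatorname{Pf}_{[-L,\infty)}(\mathbf J-p\mathbf K).$$
Put $r(z)=\int\rho(w)\rho(w-z)\,dw$ and $\gamma=\frac12$.

In both cases $r$ is a bounded even density. For $0<p<1$ set
$$\lambda=p(1-p),\qquad\beta=4\lambda,\qquad c=\Big(\frac p{1-p}\Big)^{\gamma},\qquad M_f(\theta)=\int e^{\theta x}f(x)\,dx .$$
The constants are built from
$$k_n=\sum_{j=1}^{n-1}\int_0^\infty x\,\frac{r^{*j}(x)\,r^{*(n-j)}(x)}{j(n-j)}\,dx,\qquad e_n=\frac1{n^2}\int_{\mathbb R}x\,\rho^{*n}(x)^2\,dx .$$
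Note that $e_n=0$ in the bulk. Define
$$\alpha_1=\sum_{n\ge1}\frac{\beta^n}{2n}\,r^{*n}(0),\qquad \alpha_2=-\gamma\log(1-p)+\frac12\sum_{n\ge1}\beta^n\Big(k_n-\frac1{2n}-e_n\Big).$$
For $p>\frac12$ we assume that
$$\text{there is }\phi>0\text{ with }\beta M_r(\phi)=1\text{ and }\int|x|e^{\phi x}r(x)\,dx<\infty,\tag{3}$$
and we put
$$\Gamma=\Big(2\beta\phi\int xe^{\phi x}r(x)\,dx\Big)^{-1}\exp\Big(-2\sum_{n\ge1}\frac{\beta^n}n\int_0^\infty e^{-\phi x}r^{*n}(x)\,dx\Big).$$

### 2.2 Asymptotics: translationally invariant kernels

**Theorem 1.** *In the bulk, $\log\mathcal P(L)=-\kappa_1L+\kappa_2+o(1)$ as $L\to\infty$, in each of the following cases.*

*(i) If $0<p<\frac12$ and $\int|x|\rho<\infty$, then $\kappa_1=\alpha_1$ and $\kappa_2=\alpha_2$.*

*(ii) If $p=\frac12$ and $\int x^2\rho<\infty$, then both series converge, $\kappa_1=\alpha_1$ and $\kappa_2=\alpha_2$.*

*(iii) If $\frac12<p<1$ and (3) holds, then $\kappa_1=\alpha_1+\phi$ and $\kappa_2=\alpha_2+\log\Gamma$.*

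### 2.3 Asymptotics: edge kernels

**Theorem 2.** *At the edge the limit defining $\mathcal P(L)$ exists under each of the hypotheses (i)–(iii). The conclusions of Theorem 1 hold, except that in (iii)*
$$\kappa_2=\alpha_2+\log\Gamma-\log\big(\sqrt\beta\,M_\rho(\phi)\big).$$

**Remark 1.** These are Theorems 1 and 3 of [11], where (ii) assumes a fourth moment. To compare the constants when $p\ne\frac12$, sum the series:
$$\alpha_2=\log\frac{\sqrt{|1-2p|}}{(1-p)^\gamma}+\int_0^\infty\frac x2\Big(\sum_{n\ge1}\frac{\beta^nr^{*n}(x)}n\Big)^2dx-\frac12\sum_{n\ge1}\beta^ne_n .$$
At the edge $M_r(\phi)=M_\rho(\phi)M_\rho(-\phi)$, so (3) already implies $\int e^{\phi|x|}\rho<\infty$. In particular $\rho$ has a first moment in every case. The auxiliary determinant asymptotics in [11, Theorem 2] are not needed here and are not reproved.

**Remark 2.** The arXiv text of [11] prints the sum involving $e_n$ with a plus sign. This matters only when $\rho$ is not even, and the sign must be minus. Indeed, replacing $\rho(x)$ by $\rho(x-s)$ changes $\mathcal P(L)$ into $\mathcal P(L+s)$, so for $p\le\frac12$ it must decrease $\kappa_2$ by $s\alpha_1$. The same replacement increases $\frac12\sum\beta^ne_n$ by $s\alpha_1$.

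### 2.4 An exact formula

We introduce a space $E$, an involution $\iota$, a set $A$ disjoint from $\iota A$, and a transition kernel $P$ commuting with $\iota$.

- **Bulk.** Take $E=\mathbb R$, $\iota x=L-x$, $A=(-\infty,0)$ and $P(x,y)=\beta\rho(y-x)$.
- **Edge.** Take $E=\mathbb R\times\{0,1\}$, let $\iota$ exchange the two copies of $\mathbb R$, and take $A=(-\infty,0)\times\{0\}$ and $P((x,i),(y,j))=\sqrt\beta\,\rho(x+y-L)\mathbb I(i\ne j)$.

For $x,y>0$, regard $-x$ and $-y$ as points of $A$. Let $Q(x,y)$ be the weight of paths from $-x$ which first enter $\iota A$ at $\iota(-y)$:
$$Q(x,y)=\sum_{n\ge1}\int_{(E\setminus\iota A)^{n-1}}P(-x,x_1)P(x_1,x_2)\cdots P(x_{n-1},\iota(-y))\,dx_1\cdots dx_{n-1}.$$

**Theorem 3.** *Suppose $p\in(0,1)\setminus\{\frac12\}$ and $\int|x|\rho<\infty$. In both cases, for every $L>0$,*
$$\mathcal P(L)=e^{-\alpha_1L+\alpha_2}\;\frac{\operatorname{Det}(I+Q)+\operatorname{sgn}(1-2p)\operatorname{Det}(I-Q)}2 .$$

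## 3 The proof of Theorems 1–3

Let $\Lambda=E\setminus(A\cup\iota A)$. Let $\Delta_\pm$ be the determinant of $I-P$ on the functions on $\Lambda$ that are even, respectively odd, under $\iota$. Thus $\Delta_\pm=\operatorname{Det}(I-P_\pm)$, where $P_\pm(x,y)=\frac12\big(P(x,y)\pm P(x,\iota y)\big)$ on $\Lambda$. At the edge this reads
$$\Delta_\pm=\operatorname{Det}(I\mp\sqrt\beta H),\qquad H(x,y)=\rho(x+y-L)\ \text{ on }(0,\infty).$$
The kernel $H$ is square integrable because $\rho$ is bounded and has a first moment.

### 3.1 Operator manipulation

**Proposition 4.** *If $\int|x|\rho<\infty$ and $0<p<1$, then*
$$\mathcal P(L)=\frac{1+c}2\,\Delta_++\frac{1-c}2\,\Delta_- .\tag{4}$$

The right side of (4) is entire in $p$ and equals $1$ at $p=0$. This is because $c\beta=4p^2$ in the bulk and $c\sqrt\beta=2p$ at the edge. The same is true of (1), so on a compact interval it is enough to identify squares.

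For functions on $[a,b]$ put
$$\omega(f,g)=\int_a^b(fg'-f'g),\qquad\Omega(f,g)=\lambda\,\omega(f,g)+p^2\big(f(a)g(b)-f(b)g(a)\big).$$

**Lemma 5.** *Let $K(x,y)=\sum_{i,j}C_{ij}f_i(x)f_j(y)$, with finitely many polynomials $f_i$ and $C^T=-C$. Then*
$$\operatorname{Pf}_{[a,b]}(\mathbf J-p\mathbf K)^2=\det(I-C\Omega),\qquad\Omega_{ij}=\Omega(f_i,f_j).$$

*Proof.* Replace $dx$ in (1) by a Riemann sum of mesh $h$. The series becomes the minor expansion of a finite Pfaffian $\operatorname{pf}(J-ph\mathbf K)$, where $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Its square is $\det(I+phJ\mathbf K)$, and
$$J\mathbf K(x,y)=N(x,y)+\sum_{i,j}C_{ij}\begin{pmatrix}-f_i'(x)\\-f_i(x)\end{pmatrix}\big(f_j(y),\,-f_j'(y)\big),\qquad N=\begin{pmatrix}0&0\\-\operatorname{sgn}(y-x)&0\end{pmatrix}.$$
Since $N^2=0$, the matrix $I+phN$ has determinant $1$ and inverse $I-phN$. Factor it out and use $\det(I+UV)=\det(I+VU)$. The result is $\det(I+CB^{(h)})$, where as $h\to0$
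$$B^{(h)}_{ji}\to-p\,\omega(f_j,f_i)+p^2\iint\operatorname{sgn}(y-x)f_j'(x)f_i'(y)\,dx\,dy .$$
The double integral equals $\omega(f_j,f_i)+f_j(b)f_i(a)-f_j(a)f_i(b)$, so the limit is $-\Omega_{ji}$. The discretised series tends to (1) by Hadamard's inequality and dominated convergence. ∎

We use the following fact twice. If $W_+-W_-$ has rank at most one, then
$$\det\Big(I-G\big(\tfrac{1+c}2W_++\tfrac{1-c}2W_-\big)\Big)=\tfrac{1+c}2\det(I-GW_+)+\tfrac{1-c}2\det(I-GW_-).\tag{5}$$

*Proof of Proposition 4 in the bulk.* Translate the interval to $[-b,b]$. Then $K(-x,-y)=-K(x,y)$, and $\Delta_\pm$ are the determinants of $I+2\lambda D_2K$ on even and odd functions. In this form (4) makes sense for every antisymmetric $K$ with this symmetry, and both sides are continuous in the $C^2$ norm. So we may assume
$$K(x,y)=\sum G_{ij}\big(f_i(x)g_j(y)-g_j(x)f_i(y)\big),$$
with $f_i$ even and $g_j$ odd monomials.

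The form $\Omega$ vanishes on pairs of equal parity. Hence $C\Omega=\operatorname{diag}(GW,G^TW^T)$ with $W_{ji}=\Omega(g_j,f_i)$, and Lemma 5 shows that the Pfaffian is $\det(I-GW)$. Since $p^2=c\lambda$,
$$W_{ji}=\lambda\int(g_jf_i'-g_j'f_i)-c\lambda\int(g_jf_i)'=\tfrac{1+c}2\Big(-2\lambda\int g_j'f_i\Big)+\tfrac{1-c}2\Big(2\lambda\int g_jf_i'\Big).$$
Call the two bracketed matrices $W_+$ and $W_-$. They differ by the rank one matrix $4\lambda g_j(b)f_i(b)$. The operator $2\lambda D_2K$ has matrix $-GW_+$ on the $f_i$ and matrix $-(W_-G)^T$ on the $g_j$. So $\det(I-GW_\pm)=\Delta_\pm$, and (5) gives (4). ∎

*Proof of Proposition 4 at the edge.* Translate the interval to $[0,\infty)$ and put $\Psi(x,z)=\int_{x+z-L}^\infty\rho$. With $\omega$ taken over $(0,\infty)$,
$$K(x,y)=\omega\big(\Psi(x,\cdot),\Psi(y,\cdot)\big)+\Psi(0,y)-\Psi(x,0),\qquad H=-D_2\Psi.\tag{6}$$

First replace $\rho$ by a smooth cut-off of $\rho$ that vanishes far to the right, and define $K$ by (6). Take $b$ so large that $\Psi$ vanishes outside $[0,b)^2$. We claim that $\operatorname{Pf}_{[0,b]}$ is given by (4).

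By $C^2$ approximation on $[0,b]^2$, we may assume $\Psi(x,z)=\sum G_{ij}f_i(x)f_j(z)$, with $G$ symmetric and $f_i$ polynomials vanishing at $b$. Put $v_i=f_i(0)$ and $\omega_{ij}=\omega(f_i,f_j)$, and append the constant function $1$ to the $f_i$. Then
$$C=\begin{pmatrix}G\omega G&-Gv\\v^TG&0\end{pmatrix},\qquad\Omega=\begin{pmatrix}\lambda\omega&pv\\-pv^T&0\end{pmatrix}.$$
Since $p=c\sqrt\lambda$, multiplying out gives
$$C\Omega=B^2,\qquad B=\begin{pmatrix}\sqrt\lambda\,G\omega&cGv\\\sqrt\lambda\,v^T&0\end{pmatrix}.$$
Taking a Schur complement, $\det(I\mp B)=\det\big(I-\sqrt\lambda\,G(\pm\omega+cvv^T)\big)$. These two determinants are equal, by transposition, so each is the Pfaffian.

With $W_{ij}=-\int f_i'f_j$ we have $\omega=W-W^T$ and $vv^T=W+W^T$. Hence
$$\sqrt\lambda\,(\omega+cvv^T)=\tfrac{1+c}2\sqrt\beta\,W+\tfrac{1-c}2\big(-\sqrt\beta\,W^T\big).$$
The matrix of $H$ is $GW$, and $\det(I+zGW^T)=\det(I+zGW)$. So (5) proves the claim.

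It remains to remove the cut-off. The matrix $C\Omega$ in Lemma 5 represents the operator $f\mapsto\Omega(K(x,\cdot),f)$. Integrating by parts, this operator sends $f$ to
$$-2\lambda\int_0^bD_2K(x,y)f(y)\,dy+\big(\lambda K(x,b)+p^2K(x,0)\big)f(b)-\big(\lambda K(x,0)+p^2K(x,b)\big)f(0).$$
It is an integral operator $R_b$ for Lebesgue measure with two extra atoms, at $0$ and $b$. By approximation, $\operatorname{Pf}_{[0,b]}^2=\operatorname{Det}(I-R_b)$ for every antisymmetric $C^2$ function $K$.

For the kernel (6), with or without a cut-off, $K$ is uniformly bounded, $K(x,\infty)=-\Psi(x,0)$, and
$$D_2K(x,y)=-2H^2(x,y)-\big(1-\Psi(x,0)\big)\rho(y-L).$$
So $|D_2K(x,y)|$ is at most the integrable function $2\|\rho\|_\infty\int_{y-L}^\infty\rho+\rho(y-L)$.

Now let $b\to\infty$, either with no cut-off, or with cut-offs increasing to $1$ and $b$ beyond their supports. In both cases the kernel of $R_b$ has the same pointwise limit, with the second atom placed at $\infty$. Hadamard's inequality and dominated convergence give the same limit for $\operatorname{Det}(I-R_b)$, locally uniformly in $p\in\mathbb C$.

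The cut-off kernels $H$ converge in $\|\cdot\|_2$ and in trace. Therefore $\operatorname{Pf}_{[0,b]}^2$ tends to the square of the right side of (4). By Montel's theorem and the normalisation at $p=0$, the Pfaffians themselves converge to that right side. ∎

### 3.2 Probabilistic representation

**Proposition 6.** *Under the hypotheses of Theorem 3,*
$$|1\pm c|\,\Delta_\pm=e^{-\alpha_1L+\alpha_2}\operatorname{Det}(I\pm Q).$$

Since $1-c$ has the sign of $1-2p$, Propositions 4 and 6 together prove Theorem 3.

*Proof.* Let $X,X_1,X_2,\dots$ be independent with density $\rho$. A path of $P$ makes steps $x_j=x_{j-1}+X_j$ in the bulk and $x_j=L-x_{j-1}+X_j$ at the edge. Each step has weight $\beta^\gamma<1$, so $Q$ is bounded uniformly in $L$. To reach $\iota A$ from $-x$ in $n$ steps, the path needs $|X_1|+\dots+|X_n|>L+x$. Hence
$$\|Q\|_2^2\le\|Q\|_\infty\iint Q,\qquad\iint Q\le\sum_{n\ge1}\beta^{\gamma n}\,\mathbb E\big(|X_1|+\dots+|X_n|-L\big)_+<\infty.\tag{7}$$

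Let $\mu_n^+$ be the measure on sequences $(x_j)_{j\in\mathbb Z}$ in $E$ with $x_{j+n}=x_j$, and $\mu_n^-$ the measure on sequences with $x_{j+n}=\iota x_j$, each given by
$$P(x_0,x_1)\cdots P(x_{n-1},x_n)\,dx_0\cdots dx_{n-1}.$$
Both are invariant under shifts and under $\iota$. Put $\mu^\pm=\sum_n\mu_n^\pm/n$. Let $\mathcal I$ be the set of sequences that stay in $\Lambda$, and $\mathcal B$ the set of those that visit both $A$ and $\iota A$. The masses below will all turn out to be finite, so (2) gives
$$-2\log\Delta_\pm=\mu^+(\mathcal I)\pm\mu^-(\mathcal I).\tag{8}$$
We make three calculations.

*(a) Counting crossings.* Call $j$ a crossing time if $x_j$ lies in one of $A,\iota A$ and the previous visit to their union was to the other one. A sequence in $\mathcal B$ has some number $k\ge1$ of crossing times in each period. This number is even under $\mu^+$ and odd under $\mu^-$. By shift invariance,
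$$\tfrac1n\,\mu_n^\pm(k\text{ crossings})=\tfrac1k\,\mu_n^\pm(k\text{ crossings, one of them at time }0).$$
Cut the sequence at its crossing times and sum over $n$. For $k$ of the right parity, the right side becomes $\frac2k\operatorname{Tr}Q^k$. The factor $2$ records whether $x_0$ is in $A$ or in $\iota A$. Thus
$$\mu^+(\mathcal B)=2\sum_{k\text{ even}}\frac{\operatorname{Tr}Q^k}k,\qquad\mu^-(\mathcal B)=2\sum_{k\text{ odd}}\frac{\operatorname{Tr}Q^k}k.\tag{9}$$

*(b) The mass of $\mu^-$.* A sequence with $x_{j+n}=\iota x_j$ lies in exactly one of $\mathcal I$ and $\mathcal B$. For any density $f$ we have $\int f(2x-L)\,dx=\frac12$. So $\mu_n^-$ has total mass $\beta^n/2$ in the bulk. At the edge its mass is $\beta^{n/2}$ for odd $n$ and zero for even $n$. Summing the logarithmic series, in both cases
$$\mu^-(\mathcal I)+\mu^-(\mathcal B)=\log\frac{1+c}{|1-c|}.\tag{10}$$

*(c) Translating a loop.* Write $\langle\cdot\rangle_n$ for integration over bridges $S_0=0,S_1,\dots,S_n=0$, with increments $\xi_j$ and weight $\prod r(\xi_j)$. The total mass is $r^{*n}(0)$. Kac's identity [14] states that
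$$\langle\max S\rangle_n=-\langle\min S\rangle_n=\tfrac12nk_n.\tag{11}$$
Here is Dyson's proof. Put $S_j^*=\max_{i\le j}S_i$. If $S_j\le0$ then $S_j^*=S_{j-1}^*$. If $S_j>0$ then $S_j^*=\xi_1+\max(0,\xi_2,\dots,\xi_2+\dots+\xi_j)$, and rotating $\xi_1,\dots,\xi_j$ turns this maximum into $S_{j-1}^*$. So for $j<n$,
$$\langle S_j^*-S_{j-1}^*\rangle_n=\langle\xi_1;S_j>0\rangle_n=\frac1j\int_0^\infty x\,r^{*j}(x)r^{*(n-j)}(x)\,dx.$$
Summing, and pairing $j$ with $n-j$, gives (11).

In the bulk, a loop of length $n$ is $x_j=x_0+S_j$ for a bridge $S$. Put $\ell=L-\max S+\min S$. The values of $x_0$ that place the loop in $\mathcal I$ form an interval of length $\ell_+$. Those that place it in $\mathcal B$ form an interval of length $\ell_-$. Since $\ell_+-\ell_-=\ell$, loops of length $n$ contribute $\frac{\beta^n}n\big(Lr^{*n}(0)-nk_n\big)$ to $\mu^+(\mathcal I)-\mu^+(\mathcal B)$.

At the edge, a loop has even length $2n$ and starts on either copy of $\mathbb R$. Its positions are
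$$x_{2j}=x_0+S_j,\qquad x_{2j+1}=L-x_0+X_1+S_j'.$$
Here $S$ and $S'$ have increments $X_{2j}-X_{2j-1}$ and $X_{2j+1}-X_{2j}$, and each has the bridge measure above. The same interval argument applies, with $\ell=L+X_1+\min S+\min S'$.

The loop closes when $X_1+X_3+\dots+X_{2n-1}=X_2+X_4+\dots+X_{2n}$. By exchangeability, $X_1$ therefore integrates to $\frac1n\int x\,\rho^{*n}(x)^2dx=ne_n$. So the contribution is $\frac{\beta^n}n\big(Lr^{*n}(0)-nk_n+ne_n\big)$.

In both cases the integral of $|\ell|$ is $O(L+n)$, as one sees by bounding the density of the last step. Hence $\mu^+(\mathcal I)$ and $\mu^+(\mathcal B)$ are finite, and
$$\mu^+(\mathcal I)-\mu^+(\mathcal B)=2\alpha_1L-\sum_{n\ge1}\beta^n(k_n-e_n).\tag{12}$$

Substitute (9), (10) and (12) into (8). This gives
$$\log\big(|1\pm c|\Delta_\pm\big)=-\alpha_1L+\frac12\sum_{n\ge1}\beta^n(k_n-e_n)+\frac12\log|1-c^2|-\sum_{k\ge1}\frac{(\mp1)^k}k\operatorname{Tr}Q^k .$$
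Since $|1-c^2|=\sqrt{1-\beta}\,(1-p)^{-2\gamma}$, the two middle terms add up to $\alpha_2$. By (2), the last term is $\log\operatorname{Det}(I\pm Q)$. ∎

### 3.3 Asymptotics

#### 3.3.1 Random walk results

Let $(S_n)$ now be the random walk from $0$ with step density $r$, and let $\tau$ be its first entrance time to $(0,\infty)$. Define the discounted ladder height density and its renewal measure by
$$g(y)\,dy=\mathbb E[\beta^\tau;S_\tau\in dy],\qquad U=\delta_0+\sum_{n\ge1}g^{*n}.$$
Write $\bar f(y)=\int_y^\infty f$. We use three classical results, all in Feller [9].

**Spitzer–Baxter formula** (XVIII.3). For $\beta<1$ and $\operatorname{Re}\theta\le0$,
$$1-M_g(\theta)=\exp\Big(-\sum_{n\ge1}\frac{\beta^n}n\int_0^\infty e^{\theta x}r^{*n}(x)\,dx\Big).\tag{13}$$

**Duality and Spitzer's theorem** (XII.2, XVIII.5). For $\beta=1$ and even $r$,
$$U(dz)=\sum_{n\ge0}\mathbb P[S_1,\dots,S_n<0,\ -S_n\in dz].$$
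If also $r$ has finite variance, then $g$ is a probability density with finite mean.

**Renewal theorem** (XI.1, XI.9). Let $V$ be the renewal measure of a probability density on $(0,\infty)$ with finite mean $m$. Then $\sup_zV[z,z+1]<\infty$. If $f$ is directly Riemann integrable on $\mathbb R$, then $V*f$ is bounded and tends to $m^{-1}\int f$ at $+\infty$.

Splitting a path at its ladder epochs shows that the discounted density of the overshoot over a level $l\ge0$ is
$$q(l,y)=\int_{[0,l]}g(l+y-z)\,U(dz).$$
In the bulk, $Q(x,y)=q(L+x,y)$. At the edge the first step leads to $L+x+X$, and the later positions at odd times form a walk with step density $r$. Therefore
$$Q(x,y)=\sqrt\beta\,\rho(-L-x-y)+\sqrt\beta\,\mathbb E\big[q(L+x+X,y);\,L+x+X>0\big].\tag{14}$$
By Fubini's theorem, for every real $l$,
$$t(l):=\int_{\max(0,-l)}^\infty q(l+x,x)\,dx=\frac12\int\bar g(|l-z|)\,U(dz).$$
Hence
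$$\operatorname{Tr}Q=t(L)\ \text{ (bulk)},\qquad\operatorname{Tr}Q=\sqrt\beta\,\big(\tfrac12\mathbb P[X<-L]+\mathbb E\,t(L+X)\big)\ \text{ (edge)}.\tag{15}$$

#### 3.3.2 Asymptotics for $p\in(0,\frac12)$

The measure $U$ is finite, so $t$ is bounded and vanishes at infinity. Thus $\operatorname{Tr}Q\to0$ by (15). Also $\|Q\|_2\to0$ by (7). So $\operatorname{Det}(I\pm Q)\to1$, and Theorem 3 gives part (i) of both theorems.

#### 3.3.3 Asymptotics for $p\in(\frac12,1)$

The process $\beta^ne^{\phi S_n}$ is a positive martingale. Optional stopping gives $M_g(\phi)\le1$ and $\int q(l,y)\,dy\le e^{-\phi l}$. At the edge it follows that $\int Q(x,y)\,dy\le\mathbb E\,e^{-\phi(L+x+X)}$. So in both cases $\iint Q=O(e^{-\phi L})$, and $\|Q\|_2=O(e^{-\phi L/2})$ by (7).

Multiply the identities (13) at $\theta$ and $-\theta$, for imaginary $\theta$. This gives
$$1-\beta M_r(\theta)=\big(1-M_g(\theta)\big)\big(1-M_g(-\theta)\big),$$
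which extends analytically to $0\le\operatorname{Re}\theta\le\phi$. Taking $\theta=\phi$ shows that $e^{\phi y}g(y)$ is a probability density. Taking the left derivative at $\phi$ shows that its mean $m$ is finite and satisfies
$$m\big(1-M_g(-\phi)\big)=\beta\int xe^{\phi x}r(x)\,dx .$$

The renewal measure of this density is $V(dz)=e^{\phi z}U(dz)$, and
$$e^{\phi l}t(l)=\tfrac12(V*f)(l),\qquad f(s)=e^{\phi s}\bar g(|s|).$$
We have $\int f=(1-M_g(-\phi))/\phi$. The function $f$ is directly Riemann integrable, because it is continuous and integrable and $\bar g$ is monotone. By the renewal theorem, $e^{\phi l}t(l)$ is bounded on $\mathbb R$, and as $l\to\infty$ it tends to
$$\frac{1-M_g(-\phi)}{2m\phi}=\frac{(1-M_g(-\phi))^2}{2\beta\phi\int xe^{\phi x}r(x)\,dx}=\Gamma .$$
The last equality is (13).

By (15), $e^{\phi L}\operatorname{Tr}Q\to\Gamma$ in the bulk. At the edge $e^{\phi L}\mathbb P[X<-L]\to0$, and dominated convergence gives
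$$e^{\phi L}\operatorname{Tr}Q\to\sqrt\beta\,M_\rho(-\phi)\,\Gamma=\frac{\Gamma}{\sqrt\beta\,M_\rho(\phi)} .$$
Finally, by (2),
$$\frac{\operatorname{Det}(I+Q)-\operatorname{Det}(I-Q)}2=\exp\Big(-\sum_{k\text{ even}}\frac{\operatorname{Tr}Q^k}k\Big)\sinh\Big(\sum_{k\text{ odd}}\frac{\operatorname{Tr}Q^k}k\Big)=\operatorname{Tr}Q+O(e^{-3\phi L/2}).$$
With Theorem 3 this proves part (iii) of both theorems.

#### 3.3.4 Asymptotics for $p=\frac12$

For a positive function $w$, put $Q^w(x,y)=w(x)^{1/2}Q(x,y)\,w(y)^{-1/2}$. This conjugation changes none of the traces $\operatorname{Tr}Q^k$. For $\beta<1$ it therefore leaves the determinant unchanged, provided $Q^w$ is square integrable.

**Lemma 7.** *Let $\beta=1$ and $\int x^2\rho<\infty$. There is a weight $w$, independent of $L$, for which $Q^w$ is square integrable with integrable diagonal, and $\operatorname{Det}(I+Q^w)\to2$ as $L\to\infty$.*

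*Proof.* Let $m$ be the mean of $g$. The letter $C$ denotes constants independent of $L$.

We first bound $g$. For paths with $\tau=n\ge2$, drop the constraint at time $n-1$. Use duality and the bound $r^{*2}(s)\le2\|r\|_\infty\bar r(s/2)$. For $y>0$ this gives
$$0\le g(y)-r(y)\le\int r^{*2}(y+z)\,U(dz)\le h(y):=C\sum_{j\ge0}\bar r\Big(\frac{y+j}2\Big).$$
Since $r$ has finite variance, $h$ is bounded, decreasing and integrable.

In particular $g$ is bounded. So $g^{*2}$ is continuous and at most $2\|g\|_\infty\bar g(s/2)$ at $s>0$, and hence is directly Riemann integrable. By the renewal theorem,
$$u=\sum_{n\ge1}g^{*n}=g+U*g^{*2}$$
is bounded, and $u-g\to1/m$ at infinity.

Now
$$q(l,y)-r(l+y)=(g-r)(l+y)+\int_0^lu(l-s)g(y+s)\,ds.$$
This is nonnegative and at most $h(y)+\|u\|_\infty\bar g(y)$. It tends to $\bar g(y)/m$ as $l\to\infty$, because $\int_0^lg(l-s)g(y+s)\,ds\le g^{*2}(l+y)\to0$.

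Put $w(y)=h(y)+\bar g(y)+(1+y)^{-2}$, which is integrable. We claim that in both cases
$$Q(x,y)=\rho(-L-x-y)+Q^\circ(x,y),\qquad0\le Q^\circ(x,y)\le Cw(y),\qquad\lim_{L\to\infty}Q^\circ(x,y)=\frac{\bar g(y)}m .\tag{16}$$
In the bulk this has just been shown. At the edge, average the previous estimate over $X$ in (14). This leaves one further term,
$$\mathbb E\big[r(L+x+X+y);\,L+x+X>0\big].$$
It is at most $\|\rho\|_\infty\bar r(y)\le\|\rho\|_\infty\bar g(y)$. It is also at most $\|r\|_\infty\mathbb P[X<-L/2]+\|\rho\|_\infty\bar r(L/2)$, which tends to zero. So (16) holds.

The first term in (16) has trace $\frac12\mathbb P[X<-L]\to0$. After conjugation, its squared Hilbert–Schmidt norm is at most
$$\|\rho\|_\infty\|w\|_1\int_L^\infty(1+s)^2\rho(-s)\,ds\to0 .$$
After conjugation the second term is at most $C\sqrt{w(x)w(y)}$. By dominated convergence it converges, in $\|\cdot\|_2$ and in trace, to a rank one kernel with trace $\int\bar g/m=1$. Hence $\operatorname{Det}(I+Q^w)\to1+1$. ∎

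We can now finish. Fourier inversion gives $\|\rho^{*n}\|_\infty=O(n^{-1/2})$, since $\hat\rho\in L^2$ and $|\hat\rho(k)|\le e^{-\delta\min(k^2,1)}$ for some $\delta>0$. The same bound holds for $r$. So $\alpha_1$ is finite at $\beta=1$, and $e_n=O(n^{-3/2})$.

At $p=\frac12$ we have $c=1$, so $\mathcal P(L)=\Delta_+$ by Proposition 4. This number is positive. Indeed $|\hat\rho|<1$ almost everywhere, so $P$ strictly decreases the norm of every nonzero function in $L^2(E)$. Its compression to $\Lambda$ is compact, and so has norm less than one. Thus (2) applies.

Fix $L$ so large that the determinant in Lemma 7 is positive, and let $p\uparrow\frac12$ in the identity
$$(1+c)\,\Delta_+=e^{-\alpha_1L+\alpha_2}\operatorname{Det}(I+Q^w)$$
of Proposition 6. The kernel $Q^w$ increases pointwise to its value at $\beta=1$. It therefore converges in $\|\cdot\|_2$ and in trace, and the determinant converges. Every other factor apart from $e^{\alpha_2}$ also has a finite positive limit. Hence $\alpha_2(p)$ has a finite limit $\alpha_2^*$, which does not depend on $L$, and at $p=\frac12$
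$$\mathcal P(L)=e^{-\alpha_1L+\alpha_2^*}\cdot\tfrac12\operatorname{Det}(I+Q^w)=e^{-\alpha_1L+\alpha_2^*}\,(1+o(1)).$$

It remains to identify $\alpha_2^*$. Since $\sum|e_n|<\infty$, we have shown that $\sum(k_n-\frac1{2n})$ is Abel summable. The Hardy–Littlewood Tauberian theorem [20, §I.7] states that an Abel summable series $\sum a_n$ with $na_n$ bounded below converges to its Abel sum. It applies because $k_n\ge0$. So the series defining $\alpha_2$ converges at $\beta=1$, and its value is $\alpha_2^*$. This proves part (ii) and completes the proof of Theorems 1 and 2. ∎
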